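\documentclass[aps,onecolumn,amsmath,amssymb,secnumarabic,nofootinbib]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Sound propagation in cigar-shaped Bose liquids beyond the Thomas-Fermi
approximation: Sharp bounds for Gross-Pitaevskii and logarithmic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small-amplitude sound in elongated Bose liquids is studied without the
Thomas-Fermi approximation, for any smooth convex transverse trap and any
density. For the Gross-Pitaevskii liquid it is proved that
$\frac23U_0\av n\le mc^2\le U_0\av n$, where $\av n$ is the density averaged
over the particles, and that both constants are optimal. The speed of sound
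grows strictly more slowly than the square root of the linear density and, up
to a constant factor, at least as fast as its sixth root. Two-sided bounds are
obtained for all repulsive combinations of logarithmic and power
nonlinearities. Among these, only the logarithmic liquid can have the same
speed at two different densities. It is also proved that at most one branch of
excitations lies below the transverse trap frequency, and its dispersion law
is bounded from both sides at every wavelength.
\end{abstract}

\maketitle

\section{Introduction}\label{s:in}

Density pulses travelling along an elongated cloud of sodium atoms were
observed soon after Bose-Einstein condensation was achieved in alkali gases
\cite{akm97}. Their speed probes the equation of state of the condensate. The
connection is indirect, however, because the cloud is inhomogeneous in the
transverse plane and changes its width as a pulse goes by.

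The first calculations used the Gross-Pitaevskii (GP) model in the
Thomas-Fermi approximation \cite{za98,kp98,st98}. They gave
$mc^2=U_0\sigma/\mathcal A$, where $U_0$ is the two-body coupling, $\sigma$ is
the number of particles per unit length, and $\mathcal A$ is the area of the
cross section. This hydrodynamic treatment was later extended to other
equations of state \cite{cv06,clc16}. In the opposite limit of low density the
transverse profile is frozen, and $mc^2=U_0\av n$ with
$\av n=\int n^2/\int n$ \cite{jkp98}. Between the two limits there are
numerical results \cite{fs01,td03,kmm04} and accurate approximate formulae
\cite{spr02,md08}, which concern harmonic traps and come without proved error
bounds. It was remarked in \cite{kmm04} that the notion of average density
supplies no general criterion for the speed of sound in this intermediate
regime.

A different description of Bose liquids is based on the logarithmic
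Schr\"odinger equation \cite{bm76,az11,cf22}, taken alone or together with the
GP term \cite{z22b}. Zloshchastiev \cite{z22} compared the logarithmic and GP
models in the cigar geometry, using the Thomas-Fermi, long-wave and linear
approximations. He found that sound is effectively one-dimensional in both,
with a speed proportional to the square root of the density in the GP case and
constant in the logarithmic case.

Here we remove the first two of these approximations. Our main result is the
two-sided bound (\ref{e:main}) on the exact speed of sound, valid in every
smooth convex trap at every density. For the GP model it reads
\begin{equation}\label{e:intro}
\tfrac23\,U_0\av n\le mc^2\le U_0\av n ,
\end{equation}
with optimal constants. The upper bound is an elementary variational estimate.
The lower bound is, to our knowledge, new, as are the scaling law
(\ref{e:scal}) and the spectral bounds (\ref{e:gap}) and (\ref{e:disp}), which
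give one-dimensionality a quantitative meaning.

The proofs borrow three ideas from convex analysis. The first is the
log-concavity of ground states, due to Brascamp and Lieb \cite{bl76} in the
linear case; we obtain it by Korevaar's two-point maximum principle
\cite{ko83}. The second is to vary the energy by displacing the particles, as
in McCann's displacement convexity \cite{mc97,ov00}; gradient-dependent
energies were examined in this way, in one dimension, in \cite{cs09}. The third
is the $L^2$ method for dimension-dependent variance inequalities, see
\cite{ng14}. They fit together because the quantum pressure, which the
Thomas-Fermi approximation discards, contributes with a definite sign when the
density is log-concave.

Section \ref{s:mod} introduces the models and their ground states. Section
\ref{s:dyn} derives the thermodynamic relations and an identity for the energy
of a density fluctuation. These are applied to sound in section \ref{s:snd},
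and section \ref{s:con} concludes.

\section{The models}\label{s:mod}

We set $\hbar=m=1$. Let $z$ be the axial coordinate and $\br\in\mathbb R^2$ the
transverse one. The symbols $\nabla$, $\Delta$, the Hessian $D^2$ and all
integrals refer to $\br$. The wavefunction obeys
\begin{equation}\label{e:nls}
i\partial_t\Psi=\left[-\tfrac12(\Delta+\partial_z^2)+V(\br)+f(|\Psi|^2)\right]\Psi,
\qquad
f(n)=\beta\ln(n/n_c)+\sum_j g_jn^{\gamma_j}.
\end{equation}
The sum is finite, $\gamma_j>0$, and the couplings $\beta,g_j\ge0$ are not all
zero. The two models of \cite{z22} are
\begin{equation}
f(n)=\begin{cases}U_0n &\text{(Gross-Pitaevskii)},\\
\beta\ln(n/n_c)&\text{(logarithmic)},\end{cases}
\end{equation}
where our $\beta$ is the $|b|$ of that paper. Braces below list the models in
the same order. The energy density is $e(n)=\int_0^nf$, and the pressure is
$p=nf-e$. We shall need the functions
\begin{equation}\label{e:wv}
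w=p'(n)=nf'(n)=\beta+\sum_j\gamma_jg_jn^{\gamma_j},\qquad
v=\frac{p(n)}{n}=\beta+\sum_j\frac{\gamma_jg_j}{1+\gamma_j}\,n^{\gamma_j}.
\end{equation}
They satisfy $w\ge v>0$, and $w$ is the squared speed of sound in a uniform
liquid.

Throughout, $V$ is smooth and convex, and tends to $+\infty$ at infinity. No
symmetry is assumed. It follows that $V\ge\kappa_0|\br|-\text{const}$ for some
$\kappa_0>0$. Let $\omega_\perp\ge0$ be the largest number such that
$D^2V\ge\omega_\perp^2$ everywhere; in a harmonic trap this is the smaller
transverse frequency. Let $\mu_0$ be the lowest eigenvalue of
$-\frac12\Delta+V$. The chemical potential ranges over $\mu>\mu_*$, where
$\mu_*=\mu_0$ if $\beta=0$ and $\mu_*=-\infty$ if $\beta>0$.

The ground state $\Psi=e^{-i\mu t}\phi(\br)$, with density $n=\phi^2$,
minimizes the grand potential per unit length,
\begin{equation}\label{e:G}
\cG=\int\left[\frac{|\nabla n|^2}{8n}+(V-\mu)n+e(n)\right],
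\end{equation}
and solves
\begin{equation}\label{e:gs}
\frac{\Delta\phi}{2\phi}=V-\mu+f(\phi^2).
\end{equation}
We recall its construction, since it is used below.

Minimize $\cG$ among functions vanishing outside the disc $|\br|<R$. For large
$R$ the minimum is negative, because $\mu>\mu_*$. A nonnegative minimizer
$\phi_R$ is continuous, and it is smooth and positive inside the disc, by
elliptic regularity and the strong maximum principle. Suppose that $\Phi$ is
positive on the closed disc and that $\Delta\Phi/2\Phi\le V-\mu+f(\Phi^2)$. At
the maximum of $\phi_R/\Phi$ we have $\Delta\phi_R/\phi_R\le\Delta\Phi/\Phi$,
and so $f(\phi_R^2)\le f(\Phi^2)$ there. Hence $\phi_R\le\Phi$ everywhere.

This comparison shows that $\phi_R$ is nondecreasing in $R$ and $\mu$. It also
applies to $\Phi=C\exp(-\kappa\sqrt{1+|\br|^2})$ with $2\beta\kappa<\kappa_0$
and $C$ large, since $\Delta\Phi\le\kappa^2\Phi$. Thus $\phi_R$ increases to a
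smooth, positive, exponentially decaying solution $\phi$ of (\ref{e:gs}). By
lower semicontinuity $\phi$ has finite energy and minimizes $\cG$. The
minimizing density is unique, as $\cG$ is strictly convex in $n$.

Convexity of the trap constrains the shape of this profile. For $u=\ln\phi$,
equation (\ref{e:gs}) becomes
\[
\tfrac12\left(\Delta u+|\nabla u|^2\right)=V-\mu+G(u),
\]
where $G(u)=f(e^{2u})$ is convex and strictly increasing. Let $u_1,u_2$ be the
logarithms of the disc solutions at $\mu_1,\mu_2$, and let $u$ be that of the
full solution at $\bar\mu=(\mu_1+\mu_2)/2$. Put $\bar\br=(\br_1+\br_2)/2$. The
function
\[
\tfrac12u_1(\br_1)+\tfrac12u_2(\br_2)-u(\bar\br)
\]
tends to $-\infty$ when either point approaches the boundary of the disc, so
it has an interior maximum. There $\nabla u_1=\nabla u_2=\nabla u$, and shifting
both points together gives $\frac12(\Delta u_1+\Delta u_2)\le\Delta u$.
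Therefore, at the maximum,
\[
V(\bar\br)-\bar\mu+G\!\left(\frac{u_1+u_2}2\right)
\le\frac12\sum_{i=1}^2\left[V(\br_i)-\mu_i+G(u_i)\right]
\le V(\bar\br)-\bar\mu+G(u),
\]
so the maximum is not positive. Letting $R\to\infty$ gives midpoint concavity
of $\ln\phi$, which is locally bounded. We conclude that
\begin{equation}\label{e:conc}
\ln n\ \text{ is jointly concave in }(\br,\mu);
\qquad\text{in particular,}\quad M\equiv-D^2\ln n\ge0 .
\end{equation}

\section{Thermodynamics and fluid displacements}\label{s:dyn}

Define the linear density, the integrated pressure and the particle average by
\begin{equation}
\sigma=\int n,\qquad P=\int p(n)=\sigma\av v,\qquad \av h=\frac1\sigma\int nh .
\end{equation}
Write $\|h\|^2=\av{|h|^2}$ and $h_\perp=h-\av h$. Let $\cH$ be the real Hilbert
space with scalar product $(g,h)_\cH=\av{gh+\frac12\nabla g\cdot\nabla h}$.
Smooth compactly supported functions are dense in it, by cutting off and
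mollifying. We introduce the operators
\begin{equation}
Ah=-\frac1{2n}\nabla\cdot(n\nabla h),\qquad B=A+2w,
\end{equation}
defined by their quadratic forms on $\cH$, and put
\begin{equation}\label{e:Q}
Q(h)=\tfrac12\av{hBh}=\av{\tfrac14|\nabla h|^2+wh^2}.
\end{equation}
Direct differentiation of (\ref{e:G}) shows that $\sigma Q(h)$ is the second
variation of $\cG$ in the direction $\delta n=nh$.

Every log-concave probability density satisfies a Poincar\'e inequality
\cite{bo99}. By (\ref{e:conc}), there is thus a $\lambda_1>0$ such that
$\av{hAh}\ge\lambda_1\|h_\perp\|^2$. In addition,
$\av w\av h^2\le2\av{wh^2}+2\|h_\perp\|^2\sup w$. Hence $Q$ is equivalent to
the squared norm of $\cH$, with constants controlled by $\lambda_1$, $\av w$
and $\sup w$. We can therefore define $c>0$ by
\begin{equation}\label{e:cdef}
c^2=\min_{\av h=1}Q(h)=\frac1{2\av{B^{-1}1}} .
\end{equation}
In section \ref{s:snd} we prove that $c$ is the speed of sound.

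\emph{Compressibility.} Let us check that (\ref{e:cdef}) agrees with the
familiar thermodynamic formula \cite{kmm04}. For small $\delta>0$ put
$\rho=\phi_{\mu-\delta}/\phi_\mu$. Then $0<\rho\le1$, and $\rho\in\cH$ because
$\phi_\mu\nabla\rho=\nabla\phi_{\mu-\delta}-\rho\nabla\phi_\mu$. By
(\ref{e:gs}), the function $h_\delta=(1-\rho)/\delta$ solves
\[
(A+W_\delta)h_\delta=\rho,\qquad
W_\delta=\rho\,\frac{f(n)-f(\rho^2n)}{1-\rho},
\]
with $W_\delta=2w$ where $\rho=1$. Since $w$ is nondecreasing in $n$ and
$\rho\ln(1/\rho)\le1-\rho$, we have $0\le W_\delta\le2w$. Concavity implies
continuity in $\mu$, so $\rho\to1$ and $W_\delta\to2w$ pointwise as
$\delta\to0$. The operators $A+W_\delta$ then have uniformly bounded inverses,
by the estimate used for $Q$. Moreover,
\[
(A+W_\delta)(h_\delta-B^{-1}1)=\rho-1+(2w-W_\delta)B^{-1}1
\]
tends to zero in the norm $\|\cdot\|$, by dominated convergence. Consequently
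\[
\frac{\sigma(\mu)-\sigma(\mu-\delta)}{\delta\,\sigma(\mu)}
=\av{(1+\rho)h_\delta}\to2\av{B^{-1}1}=\frac1{c^2}.
\]

Next, multiplying (\ref{e:gs}) by $n$ and integrating gives $P=-\min\cG$. So
$P(\mu)$ is convex, with the continuous subgradient $\sigma(\mu)$. Marginals of
log-concave functions are log-concave \cite{pr73}, so $\ln\sigma$ is concave in
$\mu$ by (\ref{e:conc}), and in particular locally Lipschitz. We arrive at
\begin{equation}\label{e:thermo}
\frac{d\ln\sigma}{d\mu}=\frac1{c^2},\qquad \frac{dP}{d\mu}=\sigma,\qquad
\Gamma\equiv\frac{d\ln P}{d\ln\sigma}=\frac{c^2}{\av v},
\end{equation}
with derivatives taken from the left. These relations may be integrated.

Every $\sigma>0$ corresponds to exactly one $\mu$. Indeed, $\sigma$ is strictly
increasing, and it is unbounded because $P=-\min\cG$ grows faster than
linearly. As $\mu\to\mu_*$ it tends to zero. For $\beta>0$ this follows from the
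concavity of $\ln\sigma$. For $\beta=0$ it follows from the monotonicity of $n$
in $\mu$ and the inequality $\int nf(n)\le(\mu-\mu_0)\sigma$, a consequence of
(\ref{e:gs}).

\emph{Displacements.} We now split a density fluctuation into a uniform
relative change and a transverse displacement of the fluid. For a smooth
compactly supported function $\theta$, let
\[
\bxi=\nabla\theta,\qquad S=D^2\theta,\qquad \tau=\tr S,\qquad
h_\theta=-\frac{\nabla\cdot(n\bxi)}n=2A\theta .
\]
Note that $\av{h_\theta}=0$. We write $|S|^2$ and $|\nabla S|^2$ for the sums of
squares of all components.

For small $\alpha$, move the particle at $\br$ to $\br+\alpha\bxi$. The new
density $n_\alpha$ satisfies
\[
n_\alpha(\br+\alpha\bxi)=\frac{n(\br)}{J},\qquad
\ln J=\ln\det(1+\alpha S)=\alpha\tau-\tfrac12\alpha^2|S|^2+O(\alpha^3).
\]
It differs from $n$ only on a compact set, and $\partial_\alpha n_\alpha=nh_\theta$
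at $\alpha=0$. The first variation of $\cG$ vanishes at $n$, so the second
derivative of $\cG[n_\alpha]/\sigma$ at $\alpha=0$ equals $Q(h_\theta)$. On the
other hand, a change of variables gives, with $\bq=\nabla\ln n$,
\begin{equation}\label{e:Gal}
\frac{\cG[n_\alpha]}\sigma=
\av{\tfrac18\left|(1+\alpha S)^{-1}(\bq-\nabla\ln J)\right|^2
+V(\br+\alpha\bxi)+\frac Jn\,e\!\left(\frac nJ\right)}-\mu .
\end{equation}
The trap term contributes $\av{\bxi\cdot D^2V\bxi}$ to the second derivative,
and the interaction term contributes $\av{(w-v)\tau^2+v|S|^2}$. In the kinetic
term, the coefficient of $\alpha^2$ in the squared modulus is
\[
T=3|S\bq|^2+4\,\bq\cdot S\nabla\tau+\bq\cdot\nabla|S|^2+|\nabla\tau|^2 .
\]
For compactly supported $\mathbf Y$ we have
$\av{\bq\cdot\mathbf Y}=-\av{\nabla\cdot\mathbf Y}$. Apply this to
$\mathbf Y=S^2\bq$, $S\nabla\tau$ and $\frac12\nabla|S|^2$, and use the total
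symmetry of $\partial_iS_{jk}$:
\begin{align*}
\av{|S\bq|^2}&=\av{\tr(MS^2)-\bq\cdot S\nabla\tau-\tfrac12\bq\cdot\nabla|S|^2},\\
\av{\bq\cdot S\nabla\tau}&=-\av{|\nabla\tau|^2+\tr(SD^2\tau)},\\
\av{\tfrac12\bq\cdot\nabla|S|^2}&=-\av{|\nabla S|^2+\tr(SD^2\tau)} .
\end{align*}
The terms of indefinite sign cancel, leaving
$\av T=\av{3\tr(MS^2)+|\nabla S|^2}$. The kinetic contribution to the second
derivative is $\av T/4$.

Finally, add a constant $a$ to the fluctuation. We have
$Q(a+h_\theta)=a^2\av w+2a\av{wh_\theta}+Q(h_\theta)$, where
\[
\sigma\av{wh_\theta}=-\int\left(np'\tau+\bxi\cdot\nabla p\right)
=-\sigma\av{(w-v)\tau}.
\]
Collecting the terms, we obtain the exact identity
\begin{equation}\label{e:id}
Q(a+h_\theta)=\av{va^2+(w-v)(a-\tau)^2+v|S|^2+\bxi\cdot D^2V\bxi
+\tfrac34\tr(MS^2)+\tfrac14|\nabla S|^2}.
\end{equation}
All six terms are nonnegative, by (\ref{e:wv}), (\ref{e:conc}) and the convexity
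of $V$. The last two come from the quantum pressure.

\emph{Completeness.} It remains to show that the functions $a+h_\theta$ are dense
in $\cH$. Let $g\in\cH$ be orthogonal to all of them. Then the distribution
$\psi=(1+A)g$ solves $A\psi=0$, so it is smooth. Take a smooth compactly
supported $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ for $|\br|\le R$, and
$|\nabla\zeta|\le1/R\le1$. Testing $A\psi=0$ with $\zeta^6\psi$ gives
\[
\|\zeta^3\nabla\psi\|\le\frac6R\,\|\zeta^2\psi\| .
\]
It follows that
\[
\|\zeta^2\psi\|^2=(g,\zeta^4\psi)_\cH\le\left(\|g\|+5\|\nabla g\|\right)\|\zeta^2\psi\| .
\]
Thus $\|\zeta^2\psi\|$ stays bounded as $R\to\infty$, and the first inequality
shows that $\psi$ is constant. Then $(g,h)_\cH=\psi\av h$ for all $h\in\cH$.
Taking $h=1$ gives $\psi=0$, and hence $g=0$, as required.

\section{Sound in cigar-shaped condensates}\label{s:snd}

Substitute $\Psi=e^{-i\mu t}\phi\,(1+h+i\chi)$ into (\ref{e:nls}), with $h$ and
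$\chi$ real and proportional to $\cos kz$. To first order,
\begin{equation}
\partial_th=(A+\epsilon)\chi,\qquad\partial_t\chi=-(B+\epsilon)h,\qquad
\epsilon=k^2/2 .
\end{equation}
These are the full Bogoliubov equations. For $k\ne0$ the squared frequencies
form the spectrum of $(A+\epsilon)(B+\epsilon)$. This is the self-adjoint
operator associated with the form $\av{h(B+\epsilon)h}$ in the space with
squared norm $\av{h(A+\epsilon)^{-1}h}$. Its Rayleigh quotient is
\begin{equation}
\mathcal R(h)=\frac{\av{h(B+\epsilon)h}}{\av{h(A+\epsilon)^{-1}h}},\qquad h\in\cH .
\end{equation}
Let $\omega_0(k)^2\le\omega_1(k)^2$ be its two lowest min-max values. Below
$\omega_1$ there is at most one frequency, namely $\omega_0$, and it is then
simple.

\emph{One-dimensionality.} Let $\Omega=\max(\omega_\perp,\lambda_1)>0$. We first
show that
\begin{equation}\label{e:key}
\av{hBh}\ge\Omega^2\av{h_\perp A^{-1}h_\perp}\qquad\text{for all }h\in\cH .
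\end{equation}
With $\lambda_1$ in place of $\Omega$, this follows from $B\ge A$ and the
Poincar\'e inequality. To get it with $\omega_\perp$, take $h=a+h_\theta$. Then
$\av{h_\perp A^{-1}h_\perp}=2\av{|\bxi|^2}$, while (\ref{e:id}) gives
$\av{hBh}\ge2\omega_\perp^2\av{|\bxi|^2}$. Both sides of (\ref{e:key}) are
continuous on $\cH$, so the inequality extends to all $h$.

Every two-dimensional subspace of $\cH$ contains a nonzero $h$ with $\av h=0$.
For this $h$, combine (\ref{e:key}) with the spectral theorem for $A$ and the
inequality $\Omega^2/\lambda+\epsilon\ge(\Omega+\epsilon)^2/(\lambda+\epsilon)$,
valid for $\lambda>0$. This gives $\mathcal R(h)\ge(\Omega+\epsilon)^2$, that is,
\begin{equation}\label{e:gap}
\omega_1(k)\ge\Omega+\frac{k^2}2\ge\omega_\perp+\frac{k^2}2 .
\end{equation}
Below the frequency $\omega_\perp$ the liquid is therefore a single-mode
waveguide, however dense or wide it is. The threshold cannot be raised in
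general, because in a harmonic trap the dipole mode at $k=0$ has frequency
exactly $\omega_\perp$ \cite{fr98}.

Now consider the lowest branch, and put
$\omega_B^2=\epsilon(2c^2+\epsilon)=c^2k^2+k^4/4$. By (\ref{e:cdef}),
$\av{h(B+\epsilon)h}\ge(2c^2+\epsilon)\av h^2$. Together with (\ref{e:key}), this
yields
\[
\av{h(A+\epsilon)^{-1}h}\le\frac{\av h^2}\epsilon+\av{h_\perp A^{-1}h_\perp}
\le\left(\frac1{\omega_B^2}+\frac1{\Omega^2}\right)\av{h(B+\epsilon)h}.
\]
For the opposite bound let $h$ be the minimizer in (\ref{e:cdef}). Then
$\mathcal R(h)\le\epsilon(2c^2+\epsilon+\epsilon\|h_\perp\|^2)$, and
\[
\|h_\perp\|^2\le\av{hAh}^{1/2}\av{h_\perp A^{-1}h_\perp}^{1/2}\le2c^2/\Omega .
\]
Hence, for every $k\neq0$,
\begin{equation}\label{e:disp}
\frac{\omega_B^2}{1+\omega_B^2/\Omega^2}\le\omega_0(k)^2
\le\omega_B^2\left(1+\frac{k^2}{2\Omega}\right).
\end{equation}
In particular $\omega_0(k)/|k|\to c$ as $k\to0$, so $c$ is the exact speed of
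sound.

\emph{Speed of sound.} The choice $h=1$ in (\ref{e:cdef}) gives $c^2\le\av w$.
For a lower bound, discard the last three terms of (\ref{e:id}) and use
$|S|^2\ge\tau^2/2$. At each point,
\[
(w-v)(a-\tau)^2+\tfrac12v\tau^2\ge\frac{v(w-v)}{2w-v}\,a^2 .
\]
Thus $Q(h)\ge\av h^2\av{v(3w-2v)/(2w-v)}$ for $h=a+h_\theta$, and by density for
all $h\in\cH$. We have proved that, in every smooth convex trap and for every
$\sigma>0$,
\begin{equation}\label{e:main}
\boxed{\ \av{v\,\frac{3w-2v}{2w-v}}\le c^2\le\av w .\ }
\end{equation}
For the two basic models this reads
\begin{equation}\label{e:cases}
\begin{cases}\frac23U_0\av n\le c^2\le U_0\av n,\\[2pt] c^2=\beta .\end{cases}
\end{equation}
For the combined model $f=\beta\ln(n/n_c)+U_0n$ of \cite{z22b}, it gives
\begin{equation}
0\le\beta+U_0\av n-c^2\le\av{\frac{U_0^2n^2}{2\beta+3U_0n}} .
\end{equation}
The logarithmic value found in \cite{z22} is thus exact. This particular case
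also follows from the separability of the logarithmic equation \cite{bm76}:
there $B=A+2\beta$, so that $\omega_0=\omega_B$ for all $k$.

\emph{Optimality.} For a pure power $f=gn^\gamma$ we have $w=(1+\gamma)v$. Then
(\ref{e:main}) bounds the effective adiabatic index defined in
(\ref{e:thermo}):
\begin{equation}\label{e:Gam}
\frac{1+3\gamma}{1+2\gamma}\le\Gamma\le1+\gamma .
\end{equation}
To test the constants, take the convex traps $V=(1+|\br|^2)^{s/2}$ with $s\ge1$,
put $\nu=1/\gamma+2/s$, and let $\mu\to\infty$. Dropping the kinetic term in
(\ref{e:G}) and minimizing pointwise gives
\[
P\le C\int(\mu-V)_+^{1+1/\gamma}\le C'\mu^{\nu+1}.
\]
Conversely, take as a trial density a fixed smooth bump, rescaled to height
$\delta\mu^{1/\gamma}$ and radius $\delta\mu^{1/s}$. For small fixed $\delta$ and
large $\mu$ its energy per particle is below $\mu/2$, so $P\ge C''\mu^{\nu+1}$
with $C''>0$.

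Hence $P\asymp\mu^{\nu+1}$, where $\asymp$ means that the ratio stays between
positive constants. Convexity of $P$ gives $\sigma\asymp\mu^\nu$, and therefore
\begin{equation}\label{e:asym}
P\asymp\sigma^{1+1/\nu},\qquad c^2=\Gamma P/\sigma\asymp\sigma^{1/\nu}.
\end{equation}
As $\Gamma=d\ln P/d\ln\sigma$, it follows that
$\liminf\Gamma\le1+1/\nu\le\limsup\Gamma$. The number $1+1/\nu$ equals the left
side of (\ref{e:Gam}) at $s=1$ and tends to its right side as $s\to\infty$. Both
constants in (\ref{e:Gam}) are thus optimal for every $\gamma$, and so are those
in (\ref{e:intro}).

\emph{Dependence on density.} Return to the general nonlinearity. Since
$\ln\sigma$ is concave in $\mu$, equation (\ref{e:thermo}) shows that $c$ is
nondecreasing. Suppose that it takes the same value at $\mu_1<\mu_2$. Then
$\ln\sigma$ is affine on $[\mu_1,\mu_2]$. The corresponding densities $n_1,n_2$
and the density $n$ at $\bar\mu$ satisfy
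\[
n\!\left(\frac{\br_1+\br_2}2\right)\ge\sqrt{n_1(\br_1)n_2(\br_2)},\qquad
\int n=\left(\int n_1\int n_2\right)^{1/2}.
\]
This is the equality case of the Pr\'ekopa-Leindler inequality. By Dubuc's
theorem \cite{du77}, it forces $n_2(\br+\br_0)=Cn_1(\br)$ for some vector $\br_0$,
with $C=\sigma_2/\sigma_1>1$. Subtracting the two equations (\ref{e:gs}), we find
\[
V(\br+\br_0)-V(\br)+\sum_jg_j(C^{\gamma_j}-1)\,n_1(\br)^{\gamma_j}=\text{const}.
\]
If $\br_0\ne0$, the differences $V((l+1)\br_0)-V(l\br_0)$ are nondecreasing in the
integer $l$ and have equal limits as $l\to\pm\infty$. They are then constant,
which is impossible for a confining trap. So $\br_0=0$, and the sum is a
constant that vanishes at infinity. All $g_j$ must be zero. Therefore
\emph{$c$ is strictly increasing in $\sigma$, unless the liquid is purely
logarithmic}.

In the rest of this section we specialize to the GP model, where $w=2v=U_0n$ and
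$4/3\le\Gamma\le2$. From (\ref{e:thermo}),
\begin{equation}\label{e:dv}
\frac{d\ln\av v}{d\ln\sigma}=\Gamma-1\ge\frac13,\qquad
\frac{d\av v}{d\mu}=1-\frac1\Gamma\ge\frac14 .
\end{equation}
The first inequality and $c^2=\Gamma\av v$ give
$c^2(\lambda\sigma)\ge\frac23\lambda^{1/3}c^2(\sigma)$ for $\lambda>1$.

For an upper bound we differentiate twice in $\mu$. The map
$\phi\mapsto(-\frac12\Delta+V-\mu)\phi+U_0\phi^3$ is smooth from the space of
finite-energy functions to its dual. Its derivative at the ground state is the
invertible operator $\hat B=\phi B\phi^{-1}$. The ground state is continuous in
$\mu$ in this space, by dominated convergence and (\ref{e:gs}), so it is smooth
in $\mu$ by the implicit function theorem. Denoting $\partial_\mu$ by a dot, we have
\[
\hat B\dot\phi=\phi,\qquad \hat B\ddot\phi=2\dot\phi-6U_0\phi\dot\phi^2 .
\]
The function $h=\dot\phi/\phi\ge0$ satisfies $Ah=1-2U_0nh$, so it is not
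constant. Using $\int\phi\ddot\phi=\int\dot\phi\hat B\ddot\phi$, we obtain
\[
\ddot\sigma=6\int\dot\phi^2\left(1-2U_0\phi\dot\phi\right)
=6\sigma\av{h^2Ah}=6\sigma\av{h|\nabla h|^2}>0 .
\]
To justify the last integration by parts, replace $h^2$ by $\min(h,N)^2$ and let
$N\to\infty$; the functions $\dot\phi^2$ and $\phi\dot\phi^3$ are integrable by
the Sobolev inequality. Thus $c^2/\sigma=1/\dot\sigma$ is strictly decreasing.
Altogether, for all $\sigma>0$ and $\lambda>1$,
\begin{equation}\label{e:scal}
\max\left\{1,\ \sqrt{2/3}\;\lambda^{1/6}\right\}\le
\frac{c(\lambda\sigma)}{c(\sigma)}<\lambda^{1/2}.
\end{equation}
By (\ref{e:asym}), with $s=1$ and $s\to\infty$, neither exponent can be improved.
Integrating the second inequality in (\ref{e:dv}), and recalling that
$U_0\av n\le\mu-\mu_0$, we also get
\begin{equation}
\tfrac13(\mu-\mu_0)\le c^2\le\mu-\mu_0 .
\end{equation}

\emph{Harmonic traps.} If $V$ is a positive quadratic form, the terms discarded
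from (\ref{e:id}) give an error bound for the Thomas-Fermi value. Let
$K=\frac18\av{|\bq|^2}$ and $I=\av v$ be the kinetic and interaction energies per
particle, and let $\eta=K/(K+I)$.

The least energy per unit length at given $\sigma$ is $E=\mu\sigma-P$, and
$\sigma E''(\sigma)=c^2$. The trial density $\lambda\alpha^{-1}n(\br/\sqrt\alpha)$
has energy $\lambda\sigma[(K+\lambda I)/\alpha+\alpha\av V]$. For $\lambda=1$ this
is smallest at $\alpha=1$, which gives the virial relation $\av V=K+I$. For
general $\lambda$, minimizing over $\alpha$ gives
\[
E(\lambda\sigma)\le2\lambda\sigma\sqrt{(K+I)(K+\lambda I)},
\]
with equality at $\lambda=1$. Comparing second derivatives there, we find
$c^2\le2I-\frac12I(1-\eta)$.

For the lower bound, use that the first derivative of (\ref{e:Gal}) vanishes at
$\alpha=0$. Since $\av{\bq\cdot S\bq+\bq\cdot\nabla\tau}=\av{\tr(MS)}$, this means
\[
\ell\equiv\av{v\tau}=\ell_V+\ell_K,\qquad
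\ell_V=\av{\bxi\cdot\nabla V},\qquad\ell_K=-\tfrac14\av{\tr(MS)} .
\]
Integration by parts with a cutoff gives $\av{\tr M}=8K$. Also,
$\nabla V\cdot(D^2V)^{-1}\nabla V=2V$. Applying the Cauchy-Schwarz inequality to
the terms of (\ref{e:id}), we get
\[
Q(1+h_\theta)\ge2I-2\ell+\frac{3\ell^2}{2I}+\frac{\ell_V^2}{2\av V}+\frac{3\ell_K^2}{2K}
\ge2I-2\ell+\frac{6\ell^2}{(3+\eta)I}\ge2I-\frac{(3+\eta)I}6 .
\]
In the middle step, the two terms containing $\ell_V$ and $\ell_K$ were bounded
below by $\ell^2/(2\av V+2K/3)$. As $2I=U_0\av n$, the two estimates combine into
\begin{equation}\label{e:harm}
\frac34-\frac\eta{12}\le\frac{c^2}{U_0\av n}\le\frac34+\frac\eta4 .
\end{equation}
The Thomas-Fermi approximation sets $\eta=0$ and $\av n=\frac23n(0)$. Then
(\ref{e:harm}) reduces to $c^2=U_0n(0)/2=U_0\sigma/\mathcal A$, the value of
\cite{za98,kp98,st98,z22}.

\section{Conclusion}\label{s:con}

We have bounded the speed and the dispersion of sound in cigar-shaped Bose
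liquids, keeping the quantum pressure and the transverse motion in full. In any
smooth convex trap, the mean density $\av n$ of a GP condensate fixes its speed
of sound to within a factor $\sqrt{2/3}\approx0.82$, and no narrower interval
holds for all such traps. As a function of the linear density, the speed obeys
(\ref{e:scal}), with optimal exponents $1/6$ and $1/2$. Within the class
(\ref{e:nls}), equal speeds at just two densities in one trap identify the
logarithmic model. In all these models, propagation below the frequency
$\omega_\perp$ involves at most one branch.

The results concern the linearized mean-field dynamics of an axially uniform
liquid. They do not cover pulses of finite amplitude, attractive terms in the
nonlinearity, or nonconvex traps such as double wells. For harmonic traps we
have not determined whether the term $-\eta/12$ in (\ref{e:harm}) can be
removed.

\end{document}
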